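\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation and conventions}

\newcommand{\Null}{\operatorname{Null}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Nakamaye's theorem via nef sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification}: Primary 14C20. Secondary 14F06}

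\begin{abstract}
We give a short proof that the augmented base locus of a nef $\QQ$-Cartier divisor on a projective scheme equals its null locus. This contains the theorem of Cacciola and Lopez on normal varieties whose non-lc locus has dimension at most one. In place of the vanishing theorems of Kodaira or Fujita type used in earlier proofs, we use the elementary fact that an extension of nef coherent sheaves is nef.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Consider a $\QQ$-Cartier $\QQ$-divisor $D$ on a projective variety, or scheme, $X$. Its stable base locus $\B(D)$ is the intersection of the sets $\Bs|mD|$, for $m \geq 1$ such that $mD$ is Cartier. Perturbing $D$ leads to the augmented base locus (\cite{n}, \cite[\S 1]{elmnp})
\[ \B_+(D) = \bigcap_{H} \B(D-H), \]
where $H$ ranges over the ample $\QQ$-Cartier $\QQ$-divisors. This closed set is empty exactly when $D$ is ample.

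For $D$ nef there is also a numerical obstruction to ampleness, the null locus
\[ \Null(D) = \bigcup_{D^{\dim V} \cdot V = 0} V, \]
where $V$ ranges over the subvarieties of positive dimension. One comparison between the two loci is easy. If a subvariety $V$ of dimension $d \geq 1$ is not contained in $\B(D-H)$, then $(D-H)_{|V}$ is $\QQ$-linearly equivalent to an effective divisor. As $D$ and $H$ are nef, this gives $D^d \cdot V \geq D^{d-1} \cdot H \cdot V \geq \dots \geq H^d \cdot V > 0$. Therefore
\begin{equation}
\label{easy}
\Null(D) \subseteq \B_+(D).
\end{equation}

The reverse inclusion was found by Nakamaye \cite[Thm. 0.3]{n} (see also \cite[\S 10.3]{laz}) for big and nef divisors on smooth complex varieties, by means of Kawamata-Viehweg vanishing. Cascini, McKernan and Musta\c{t}\u{a} \cite[Thm. 1.1]{cmm}, following Keel \cite{ke}, used the Frobenius morphism to prove it on projective schemes of positive characteristic. Cacciola and Lopez \cite[Thm. 1]{cl} proved it on normal complex varieties whose non-lc locus $X_{\mathrm{nlc}}$ has dimension at most one. Here $X_{\mathrm{nlc}}$ is the set of points at which no pair $(X,\Delta)$ with $\Delta \geq 0$ is log canonical. Their tools are log resolutions, boundaries constructed by de Fernex and Hacon, and the Ambro-Fujino vanishing theorem for non-lc ideal sheaves.

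Birkar \cite[Thm. 1.4]{b} then removed all assumptions on the singularities, and also allowed $\RR$-divisors and arbitrary ground fields. Ushiro \cite{u} carried this method over to a Noetherian base. Related results on restricted volumes are in \cite{bcl}. On complex manifolds there is an analytic proof by Collins and Tosatti \cite{ct}, which rests on the mass concentration theorem of Demailly and P\u{a}un \cite{dp} and on resolution of singularities.

The aim of this note is a simpler proof of the following statement, which in this generality is due to Birkar.

\begin{bthm}
\label{main}
Let $X$ be a projective scheme over an algebraically closed field and let $D$ be a nef $\QQ$-Cartier $\QQ$-divisor on $X$. Then
\[ \B_+(D) = \Null(D). \]
\end{bthm}

The theorem of Cacciola and Lopez is a special case.

\begin{bcor}[{\cite[Thm. 1]{cl}}]
\label{lc}
The equality $\B_+(D) = \Null(D)$ holds for every big and nef $\QQ$-Cartier $\QQ$-divisor $D$ on a normal complex projective variety $X$ with $\dim X_{\mathrm{nlc}} \leq 1$.
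\end{bcor}

The algebraic proofs quoted above all lift sections from a closed subscheme to $X$, and this is where their work lies. The simplest one known to us that covers Corollary \ref{lc} is Birkar's. Even for a Cartier divisor on a normal variety, its induction passes through reducible and non-reduced schemes. On these it needs Fujita's vanishing theorem twice. The first use is to estimate the growth of the cohomology of coherent sheaves, in order to find a section that is not nilpotent. The second, once the annihilators of the powers of that section have stabilized, is to lift sections from the zero scheme of a high power.

We do not lift sections from subschemes at all. Fix an ample divisor $A$. Rather than asking for an ideal sheaf $\cI$ with $\cI(aD-A)$ globally generated for some $a$, we only ask that $\cI(aD-A)$ be \emph{nef}. Unlike global generation, nefness is preserved by extensions with no condition on $H^1$. It follows that an ideal which is maximal with this property has its zeros in $\Null(D)$ (Proposition \ref{max}). Blowing it up shows that its zeros contain $\B_+(D)$ (Lemma \ref{bs}). The only inputs are Serre's basic theorems on projective schemes and the three textbook facts in Lemma \ref{std}.

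Several ingredients are borrowed. The test for nefness on curves is the Barton-Kleiman criterion, and the behavior of nefness in extensions is well known: see \cite[Prop. 6.1.18, Thm. 6.2.12]{laz} for vector bundles, and \cite{fm} for nefness of coherent sheaves. Measuring an ideal by nef divisors on its blow-up is the idea behind the $s$-invariant of Cutkosky, Ein and Lazarsfeld \cite{cel}. Noetherian induction driven by Kodaira's lemma appears in \cite{ke}, \cite{cmm} and \cite{b}. Our way of enlarging an ideal was suggested by the gluing of K\"ahler currents in \cite{dp} and \cite{ct}. What we have not seen elsewhere is the argument of Proposition \ref{max}.

\section{Nef twists of ideal sheaves}
\label{basic}

\begin{notn}
The ground field is algebraically closed, of any characteristic. Varieties and curves are reduced and irreducible. Cartier divisors serve as additive notation for line bundles, so they can always be restricted and pulled back. All sheaves are coherent, and $\cZ(\cI)$ is the zero set of an ideal sheaf $\cI$.
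\end{notn}

\begin{defn}
\label{nef}
A sheaf $\cF$ on a projective scheme $X$ is {\bf nef} if $\deg \cL \geq 0$ whenever $f : C \to X$ is a morphism, possibly constant, from a smooth projective curve and $\cL$ is a line bundle on $C$ that receives a non-zero map $f^*\cF \to \cL$.
\end{defn}

\begin{lemma}
\label{ext}
Let $X$ be a projective scheme.
\begin{itemize}
\item[(i)] If $N$ is a nef Cartier divisor and $\cF$ is a nef sheaf, then $\cF(N)$ is nef.
\item[(ii)] If $N$ is a nef Cartier divisor, then every quotient of $\cO_X(N)$ is nef.
\item[(iii)] If $0 \to \cF' \to \cF \to \cF'' \to 0$ is exact and $\cF'$, $\cF''$ are nef, then $\cF$ is nef.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f$ and $\cL$ be a morphism and a line bundle as in Definition \ref{nef}. In (i), a non-zero map $f^*(\cF(N)) \to \cL$ gives a non-zero map $f^*\cF \to \cL(-f^*N)$. In (ii), a non-zero map from the pull-back of the quotient to $\cL$ gives a non-zero section of $\cL(-f^*N)$. In both cases $\deg \cL \geq \deg f^*N \geq 0$.

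In (iii), the sequence $f^*\cF' \to f^*\cF \to f^*\cF'' \to 0$ is exact. So a non-zero map $f^*\cF \to \cL$ either has non-zero composition with $f^*\cF' \to f^*\cF$, or factors through $f^*\cF''$. Either way $\deg \cL \geq 0$.
\end{proof}

Next we collect the classical facts that we need.

\begin{lemma}
\label{std}
\hfill
\begin{itemize}
\item[(i)] {\rm (Kleiman \cite{kl}, \cite[Thm. 1.4.9, Cor. 1.4.10]{laz})} Let $D$ be a nef Cartier divisor on a projective scheme. Then $D^{\dim V} \cdot V \geq 0$ for every subvariety $V$, and $D+A$ is ample for every ample divisor $A$.
\item[(ii)] {\rm (\cite[Thm. 2.2.16, Prop. 2.2.6]{laz})} Let $V$ be a projective variety of dimension $d$ and let $D$, $M$ be Cartier divisors on $V$, with $D$ nef. If $d=0$ or $D^d > 0$, then $H^0(V,\cO_V(bD-M)) \neq 0$ for some integer $b \geq 1$.
\item[(iii)] {\rm (\cite[Prop. II.7.10, Prop. II.7.13, Ex. II.5.9]{h})} Let $\pi : Y \to X$ be the blow-up of an ideal sheaf $\cI$ on a projective scheme $X$, write $\cI \cdot \cO_Y = \cO_Y(-F)$, and let $A$ be an ample Cartier divisor on $X$. Then $k\pi^*A - F$ is ample for $k \gg 0$, and $\pi_*\cO_Y(-nF) = \cI^n$ for $n \gg 0$.
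\end{itemize}
\end{lemma}

Part (ii) is sometimes deduced from Fujita vanishing. To show that it does not depend on that theorem, we recall the usual count of sections (Siu's inequality, \cite[Thm. 2.2.15]{laz}).

\begin{proof}[Proof of {\rm (ii)}]
The case $d=0$ is trivial. For $d \geq 1$, take a very ample effective divisor $H$ on $V$ such that $H-M$ has a non-zero section. For $p \gg 0$ the ample divisor $P = pD+H$ satisfies $\delta := P^d - 2d\, P^{d-1} \cdot H > 0$, because $\delta$ is a polynomial in $p$ with leading term $p^d D^d$. A general hyperplane section gives inclusions $\cO_H(mP-jH) \subseteq \cO_H(mP)$ for $j \geq 0$. Subtracting $H$ from $mP$ one copy at a time, we get
\[ h^0(\cO_V(mP-2mH)) \geq h^0(\cO_V(mP)) - 2m\, h^0(\cO_H(mP)) = \frac{\delta}{d!}\, m^d + O(m^{d-1}). \]
Hence $mpD - M = (mP-2mH) + (mH-M)$ has a non-zero section for $m \gg 0$.
\end{proof}

We come to the main step.

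\begin{prop}
\label{max}
Let $D$ and $A$ be Cartier divisors on a projective scheme $X$, with $D$ nef and $A$ ample. Then there are an ideal sheaf $\cI \subseteq \cO_X$ and an integer $a \geq 1$ such that $\cI(aD-A)$ is nef and
\[ \cZ(\cI) \subseteq \Null(D). \]
\end{prop}

\begin{proof}
Consider the ideal sheaves $\cI \subseteq \cO_X$ such that $\cI(aD-A)$ is nef for some integer $a \geq 1$. The zero ideal is one of them, so by the ascending chain condition there is a maximal one. Call it $\cI$, and fix a corresponding $a$. Suppose that some irreducible component $V$ of $\cZ(\cI)$, taken with its reduced structure, is not contained in $\Null(D)$. Then $V$ is a point or $D^{\dim V} \cdot V > 0$.

Let $\cG \subseteq \cO_X/\cI$ be the subsheaf of sections annihilated by the ideal of $V$. It is a coherent $\cO_V$-module. Its stalk at the generic point $\eta$ of $V$ is the socle of the Artinian local ring $(\cO_X/\cI)_\eta$, and so is not zero. For $k \gg 0$ the sheaf $\cG(kA)$ is globally generated, hence has a global section $s$ with $s_\eta \neq 0$. By Lemma \ref{std}(ii), there is a non-zero section $t$ of $\cO_V(bD-(k+1)A)$ for some $b \geq 1$. As $t$ generates this line bundle at $\eta$, the product $st$ is a non-zero section of $\cG(bD-A)$. It gives a non-zero map
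\[ \cO_X(A-bD) \longrightarrow \cO_X/\cI, \]
whose image is $\cJ/\cI$ for an ideal sheaf $\cJ \supsetneq \cI$.

Set $c = \max\{a,b\}$ and consider the exact sequence
\[ 0 \longrightarrow \cI(cD-A) \longrightarrow \cJ(cD-A) \longrightarrow (\cJ/\cI)(cD-A) \longrightarrow 0. \]
The sheaf on the left is the twist of $\cI(aD-A)$ by $(c-a)D$, and the one on the right is a quotient of $\cO_X((c-b)D)$. They are nef by Lemma \ref{ext}(i) and (ii). By Lemma \ref{ext}(iii) the sheaf $\cJ(cD-A)$ is nef, which contradicts the maximality of $\cI$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{b+}

It remains to pass from nefness back to global sections.

\begin{lemma}
\label{bs}
Let $L$ and $A$ be Cartier divisors on a projective scheme $X$, with $A$ ample, and let $\cI$ be an ideal sheaf such that $\cI(L-A)$ is nef. Then
\[ \B_+(L) \subseteq \cZ(\cI). \]
\end{lemma}

\begin{proof}
We may suppose that $\cZ(\cI) \neq X$. Let $\pi : Y \to X$ be the blow-up of $\cI$, with $\cI \cdot \cO_Y = \cO_Y(-F)$, and set $N = \pi^*(L-A)-F$. There is a surjection $\pi^*(\cI(L-A)) \to \cO_Y(N)$. Pulling it back to the normalization of any curve in $Y$ and applying Definition \ref{nef}, we see that $N$ is a nef divisor.

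By Lemma \ref{std}(iii) there is $k \geq 1$ such that $k\pi^*A-F$ is ample. Set $M = (k+1)L-A$. Then
\[ \pi^*M - (k+2)F = (k+1)N + (k\pi^*A-F) \]
is ample by Lemma \ref{std}(i). For $n \gg 0$ its $n$-th multiple is globally generated and, by Lemma \ref{std}(iii) and the projection formula,
\[ H^0\big(Y,\cO_Y(n\pi^*M-n(k+2)F)\big) = H^0\big(X,\cI^{n(k+2)}(nM)\big) \subseteq H^0\big(X,\cO_X(nM)\big). \]
Since $\pi$ is an isomorphism over $X \setminus \cZ(\cI)$, these sections of $\cO_X(nM)$ have no common zero outside $\cZ(\cI)$. Therefore
\[ \B_+(L) \subseteq \B\big(L-\tfrac{1}{k+1}A\big) = \B(M) \subseteq \cZ(\cI). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{main}}]
Neither locus changes when $D$ is replaced by a positive multiple, so we take $D$ Cartier. Fix an ample Cartier divisor $A$ and let $\cI$ and $a$ be given by Proposition \ref{max}. Lemma \ref{bs}, applied to $L = aD$, yields
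\[ \B_+(D) = \B_+(aD) \subseteq \cZ(\cI) \subseteq \Null(D). \]
Together with \eqref{easy}, this proves the theorem, and with it Corollary \ref{lc}.
\end{proof}

\begin{thebibliography}{ELMNP}

\bibitem[B]{b} C. Birkar. \textit{The augmented base locus of real divisors over arbitrary fields}. Math. Ann. \textbf{368} (2017), 905--921. arXiv:1312.0239.

\bibitem[BCL]{bcl} S. Boucksom, S. Cacciola, A. F. Lopez. \textit{Augmented base loci and restricted volumes on normal varieties}. Math. Z. \textbf{278} (2014), 979--985.

\bibitem[CEL]{cel} S. D. Cutkosky, L. Ein, R. Lazarsfeld. \textit{Positivity and complexity of ideal sheaves}. Math. Ann. \textbf{321} (2001), 213--234. arXiv:math/0007023.

\bibitem[CL]{cl} S. Cacciola, A. F. Lopez. \textit{Nakamaye's theorem on log canonical pairs}. Ann. Inst. Fourier (Grenoble) \textbf{64} (2014), 2283--2298. arXiv:1303.7156.

\bibitem[CMM]{cmm} P. Cascini, J. McKernan, M. Musta\c{t}\u{a}. \textit{The augmented base locus in positive characteristic}. Proc. Edinb. Math. Soc. (2) \textbf{57} (2014), 79--87. arXiv:1111.3236.

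\bibitem[CT]{ct} T. C. Collins, V. Tosatti. \textit{K\"ahler currents and null loci}. Invent. Math. \textbf{202} (2015), 1167--1198. arXiv:1304.5216.

\bibitem[DP]{dp} J.-P. Demailly, M. P\u{a}un. \textit{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}. Ann. of Math. (2) \textbf{159} (2004), 1247--1274.

\bibitem[ELMNP]{elmnp} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye, M. Popa. \textit{Asymptotic invariants of base loci}. Ann. Inst. Fourier (Grenoble) \textbf{56} (2006), 1701--1734.

\bibitem[FM]{fm} M. Fulger, T. Murayama. \textit{Seshadri constants for vector bundles}. J. Pure Appl. Algebra \textbf{225} (2021), 106559. arXiv:1903.00610.

\bibitem[H]{h} R. Hartshorne. \textit{Algebraic geometry}. Graduate Texts in Mathematics \textbf{52}. Springer-Verlag, New York, 1977.

\bibitem[Ke]{ke} S. Keel. \textit{Basepoint freeness for nef and big line bundles in positive characteristic}. Ann. of Math. (2) \textbf{149} (1999), 253--286.

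\bibitem[Kl]{kl} S. L. Kleiman. \textit{Toward a numerical theory of ampleness}. Ann. of Math. (2) \textbf{84} (1966), 293--344.

\bibitem[L]{laz} R. Lazarsfeld. \textit{Positivity in algebraic geometry, I and II}. Ergebnisse der Mathematik und ihrer Grenzgebiete (3) \textbf{48}, \textbf{49}. Springer-Verlag, Berlin, 2004.

\bibitem[N]{n} M. Nakamaye. \textit{Stable base loci of linear series}. Math. Ann. \textbf{318} (2000), 837--847.

\bibitem[U]{u} Y. Ushiro. \textit{Relative augmented base loci on noetherian schemes}. Preprint, 2023. arXiv:2306.07127.

\end{thebibliography}

\end{document}
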